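# A short proof of the Soffer–Xiao multi-center commutator estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soffer and Xiao proved that a sum of many radial multipliers centered along a line has positive commutator with $-\Delta+V$ when $V$ is repulsive relative to that line. Their proof uses a cancellation lemma, a decomposition into high and low frequencies, and Hilbert–Schmidt estimates. We prove the full theorem, with the same multiplier and constants, using only calculus and Hardy's inequality. A telescoping sum replaces the cancellation lemma, and averaging Hardy's inequality over a segment replaces all the operator theory. In a separate section we show that their main quantitative hypothesis is needed only outside a compact set.

## 1. The theorem

Let $n\ge3$. Write $x=(x_1,y)\in\mathbb R\times\mathbb R^{n-1}$, and put $r=|x|$, $\rho=|y|$, $\partial_\rho=\rho^{-1}y\cdot\nabla_y$ and $e=(1,0,\dots,0)$. Fix $a>0$ and $\frac12<\sigma<4(n-2)^2$, and set

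$$
g(r)=(1+ar^2)^{-\sigma/2},\qquad f(r)=\int_0^r g^2,\qquad F(r)=\int_0^r f .
$$

The conditions on $\sigma$ say that

$$
m:=f(\infty)<\infty,\qquad \kappa:=4-\frac{\sigma}{(n-2)^2}>0 .
$$

We regard $g$ and $F$ as smooth radial functions on $\mathbb R^n$. For $k\in\mathbb Z$ put $r_k=|x-ke|$, $g_k=g(r_k)$ and $F_k=F(r_k)$. The multi-center multiplier is

$$
\gamma_N=i[-\Delta,\Phi_N]=-i\,(2\nabla\Phi_N\cdot\nabla+\Delta\Phi_N),\qquad \Phi_N=\sum_{|k|\le N}F_k .
$$

Let $H=-\Delta+V$. We assume the following, for some $L>0$.

* **(A1)** $V$ is real and $C^1$.
* **(A2)** $y\cdot\nabla_yV\le0$ everywhere, and $x_1\partial_1V\le0$ for $|x_1|>L$.
* **(A3)** For each $\delta\in(0,L)$ there is $\Lambda_\delta>0$ such that $|\partial_1V|\le\Lambda_\delta|\partial_\rho V|$ whenever $|x_1|\le L$ and $\rho>\delta$.

**Theorem 1** (Soffer–Xiao [SX, §4, Theorem 9]). *Assume (A1)–(A3). For every $\epsilon\in(0,1)$ there is $N_\epsilon$ such that, for all $N\ge N_\epsilon$,*

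$$
i[H,\gamma_N]\ \ge\ (1-\epsilon)\,i[-\Delta,\gamma_N]\ \ge\ (1-\epsilon)\,\kappa\sum_{|k|\le N}g_k(-\Delta)g_k
$$

*in the sense of quadratic forms.*

This is the main theorem of [SX]. It contains their two-bump and lattice theorems (see §3), and it underlies their local decay and Strichartz estimates. They also assume $V\ge0$, which is not needed.

### Previous work

The only earlier proof I know is the one in [SX]. It has three parts.

1. A calculation bounds the free commutator from below.
2. A cancellation lemma confines the negative part of $i[V,\gamma_N]$ to a thin tube. The centers are paired in a way that depends on $x$ and on the sign of $\partial_1V(x)$. Intermediate and large values of $\rho$ are treated separately.
3. The error on the tube is split by smooth spectral cutoffs of $-\Delta$ at an $\epsilon$-dependent energy. The low-frequency part requires Hardy's inequality, a second cutoff, commutators of that cutoff with the coordinates, and Hilbert–Schmidt bounds.

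Lafontaine [L] later used the two-center weight $|x-c|+|x+c|$ for a sum of two repulsive potentials, and Lafontaine and Laurent [LL] developed that approach for two convex obstacles. Those arguments use multipliers that are only almost positive to exclude nonlinear solutions with compact flow. They do not give Theorem 1.

### What is new

The multiplier, the idea of a thin exceptional tube and the calculation in part 1 are due to Soffer and Xiao. We reprove that calculation in a shorter form, and we replace the other two parts.

* **No pairing of centers.** Convexity gives the sign of $\partial_1\Phi_N$, and a telescoping sum bounds it uniformly in $N$. One harmonic sum then handles all $\rho>\delta$.
* **No frequency decomposition.** The error on the tube is absorbed by integrating Hardy's inequality over the position of its pole. No functional calculus, operator ideal or compactness argument is used. Averaging over poles is a familiar device for multipolar Hardy inequalities; compare [FMT].

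Section 2 is the whole proof, and it uses no result of [SX]. Section 3 records the special cases and an explicit $N_\epsilon$. Section 4, which is not needed for Theorem 1, weakens (A3).

## 2. Proof of Theorem 1

Let $u\in C_c^\infty(\mathbb R^n)$, and let $\|\cdot\|$ denote the $L^2$ norm. Expanding the commutators gives the usual virial identities

$$
\langle u,i[-\Delta,\gamma_N]u\rangle=\sum_{|k|\le N}q_k(u),\qquad i[V,\gamma_N]=-W_N,
$$

where

$$
q_k(u)=\int\Big(4\,\nabla\bar u\cdot(D^2F_k)\nabla u-(\Delta^2F_k)|u|^2\Big),\qquad W_N=2\,\nabla\Phi_N\cdot\nabla V .
$$

Write $W_N^+=\max(W_N,0)$. It suffices to prove

$$
q_k(u)\ge\kappa\|\nabla(g_ku)\|^2\quad\text{for all }k, \tag{1}
$$

$$
\int W_N^+|u|^2\le\epsilon\,q_0(u)\quad\text{for all }N\ge N_\epsilon . \tag{2}
$$

Indeed, (1) gives the second inequality of the theorem. It also gives $q_0\le\sum_{|k|\le N} q_k$, so (2) gives the first. The coefficients of $q_k$ are bounded, and so is $W_N^+$ by (6) below. Hence (1) and (2) extend by density to all $u\in H^1(\mathbb R^n)$.

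Our only tool is Hardy's inequality: for $v\in C_c^\infty(\mathbb R^n)$ and $c\in\mathbb R^n$,

$$
\int\frac{|v|^2}{|x-c|^2}\le\frac4{(n-2)^2}\|\nabla v\|^2 . \tag{3}
$$

It follows by expanding $\big\|\nabla v+\frac{n-2}2\frac{x-c}{|x-c|^2}v\big\|^2\ge0$ and integrating the cross term by parts.

### Step 1. The free commutator

By translation it is enough to prove (1) for $k=0$. The function $f(r)/r=\int_0^1g^2(sr)\,ds$ is decreasing and is at least $g^2(r)=f'(r)$. The eigenvalues of $D^2F$ are $f'$ and $f/r$, so $D^2F\ge g^2I$. In particular, $F$ is convex.

Apply the radial Laplacian to $\Delta F=f'+(n-1)f/r$. Using $n\ge3$ and $f'=g^2$, we get

$$
\begin{aligned}
\Delta^2F&=f'''+\frac{2(n-1)}rf''-\frac{(n-1)(n-3)}{r^2}\Big(\frac fr-f'\Big)\\
&\le 2gg''+2(g')^2+\frac{4(n-1)}r\,gg'\ =\ 4g\Delta g-2g^2(\log g)'' .
\end{aligned}
$$

Moreover,

$$
2(\log g)''=-\frac{2a\sigma(1-ar^2)}{(1+ar^2)^2}\ge-\frac{\sigma}{4r^2},
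$$

because $(1+s)^2-8s(1-s)=(1-3s)^2\ge0$ for $s=ar^2$.

Put $v=gu$. Integration by parts gives $\|\nabla v\|^2=\int\big(g^2|\nabla u|^2-g\Delta g\,|u|^2\big)$. Therefore, by (3),

$$
q_0(u)\ \ge\ 4\|\nabla v\|^2-\frac\sigma4\int\frac{|v|^2}{r^2}\ \ge\ \kappa\|\nabla v\|^2 .
$$

This proves (1).

### Step 2. The potential term has the right sign outside a thin tube

Fix $y$ and let $h(s)=\partial_1F(s,y)$. This function is odd, it is nondecreasing by convexity, and $|h|\le m$. Thus

$$
A(s):=\partial_1\Phi_N(s,y)=\sum_{|k|\le N}h(s-k)
$$

is odd and nondecreasing. Its increments telescope:

$$
A(s+1)-A(s)=h(s+1+N)-h(s-N)\le2m .
$$

Since $A(0)=0$, we obtain, for every $N$,

$$
x_1\partial_1\Phi_N\ge0\ \text{ everywhere},\qquad |\partial_1\Phi_N|\le M:=2m\lceil L\rceil\ \text{ for }|x_1|\le L . \tag{4}
$$

The transverse derivative is $\partial_\rho\Phi_N=\rho\sum_{|k|\le N} f(r_k)/r_k\ge0$. Fix $\delta\in(0,L)$, and suppose $|x_1|\le L$ and $\rho>\delta$. Then $r_k\le\rho+L+|k|$. As $f(r)/r$ decreases and $f$ increases,

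$$
\partial_\rho\Phi_N\ \ge\ \sum_{|k|\le N}\frac{\rho\,f(L)}{\rho+L+|k|}\ \ge\ \sum_{|k|\le N}\frac{\delta\,f(L)}{\delta+L+|k|}\ \ge\ M\Lambda_\delta . \tag{5}
$$

The last inequality holds for all $N\ge N(\delta)$, because the harmonic series diverges.

For such $N$, consider

$$
\tfrac12W_N=\partial_1\Phi_N\,\partial_1V+\partial_\rho\Phi_N\,\partial_\rho V,
$$

where the second term is read as $0$ on the axis. By (A2), the second term is never positive. If $|x_1|>L$, neither is the first, by (4) and (A2). If $|x_1|\le L$, the first term is at most $M|\partial_1V|$. If in addition $\rho>\delta$, the second is at most $-M|\partial_1V|$, by (5) and (A3). Hence

$$
W_N^+\le2M\,|\partial_1V|\,\mathbf 1_{T_\delta}\quad\text{for }N\ge N(\delta),\qquad T_\delta:=\{|x_1|\le L,\ \rho\le\delta\}. \tag{6}
$$

### Step 3. Hardy's inequality absorbs the tube

Let $x\in T_\delta$. The numbers $s\in[-L,L]$ with $|s-x_1|\le\delta$ fill an interval of length at least $\delta$, and they satisfy $|x-se|^2\le2\delta^2$. So

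$$
\mathbf 1_{T_\delta}(x)\le2\delta\int_{-L}^L\frac{ds}{|x-se|^2}.
$$

Multiply by $|v|^2$, integrate in $x$, and apply (3) for each $s$:

$$
\int_{T_\delta}|v|^2\le\frac{16L\delta}{(n-2)^2}\|\nabla v\|^2 . \tag{7}
$$

The constant $D=2M\max_{T_L}\big(g^{-2}|\partial_1V|\big)$ is finite by (A1), and it is independent of $\delta$ and $N$. Choose $\delta\in(0,L)$ with

$$
16DL\delta\le\epsilon\kappa(n-2)^2, \tag{8}
$$

and let $N_\epsilon=N(\delta)$. For $N\ge N_\epsilon$, inequalities (6), (7), (8) and (1) give

$$
\int W_N^+|u|^2\ \le\ D\int_{T_\delta}|gu|^2\ \le\ \epsilon\kappa\|\nabla(gu)\|^2\ \le\ \epsilon\,q_0(u).
$$

This is (2), and Theorem 1 is proved. ∎

## 3. Special cases and the number of centers

**Collinear bumps.** Let $V=\sum_jV_j(|x-b_je|)$ be a finite sum of $C^1$ functions with $V_j'\le0$ and $|b_j|\le L$. Off the axis, put $w_j=-V_j'(|x-b_je|)/|x-b_je|\ge0$. Then

$$
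\partial_\rho V=-\rho\sum_jw_j,\qquad \partial_1V=-\sum_j(x_1-b_j)\,w_j .
$$

So (A2) holds, and (A3) holds with $\Lambda_\delta=2L/\delta$. This gives the lattice theorem [SX, Theorem 8]. In the two-bump theorem [SX, Theorem 2], the bumps are at $\pm b$ and the centers are at $kb$. A rotation and a dilation, which replaces $a$ by $a|b|^2$, reduce it to the case $b=e$.

**An explicit $N_\epsilon$.** The last sum in (5) is at least $\delta f(L)\log(N/2L)$. With $\delta$ as in (8), we may therefore take

$$
N_\epsilon=\Big\lceil\,2L\exp\Big(\frac{M\Lambda_\delta}{\delta f(L)}\Big)\Big\rceil .
$$

For a better rate, one can replace (7) by the Hölder and Sobolev inequalities:

$$
\int_{T_\delta}|v|^2\le|T_\delta|^{2/n}\|v\|_{L^{2n/(n-2)}}^2\le C_{n,L}\,\delta^{2(n-1)/n}\|\nabla v\|^2 .
$$

For a fixed sum of collinear bumps this gives $\log N_\epsilon=O(\epsilon^{-n/(n-1)})$. The corresponding bound in [SX, Corollary 11] is $O(\epsilon^{-(n+4)/(n-1)})$.

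## 4. A complement: (A3) is needed only at infinity

**Theorem 2.** *Theorem 1 remains true if (A3) is replaced by the following condition: for some $R,\Lambda>0$, we have $|\partial_1V|\le\Lambda|\partial_\rho V|$ whenever $|x_1|\le L$ and $\rho>R$. In particular, its conclusion holds for every real, compactly supported $C^1$ potential with $y\cdot\nabla_yV\le0$.*

For example, let $V=X(x_1)Y(\rho)$ with $X,Y\ge0$ smooth and compactly supported, where $X$ has two humps and $Y$ is nonincreasing and equal to $1$ near $0$. Theorem 2 applies to this potential, although (A2) and (A3) do not both hold for any $L$.

*Proof.* Step 2 applies unchanged with $\delta=R$ and $\Lambda_\delta=\Lambda$. It gives $W_N^+\le C\,\mathbf 1_{T_R}$ for all large $N$, with $C$ independent of $N$. So it suffices to show that the nondecreasing sequence

$$
\lambda_N=\inf\Big\{\sum_{|k|\le N}q_k(u):\ u\in C_c^\infty,\ \int_{T_R}|u|^2=1\Big\}
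$$

is unbounded.

We use the part of the Hessian discarded in Step 1. Let $P_k$ be the orthogonal projection onto $(x-ke)^\perp$, and let $p(r)=f(r)/r-g^2(r)\ge0$. Since $\sigma>\frac12$, we have $rp(r)\to m$ as $r\to\infty$. Since $D^2F_k=g_k^2I+p(r_k)P_k$, Step 1 in fact gives

$$
q_k(u)\ \ge\ E_k(u):=\int\Big(\kappa|\nabla(g_ku)|^2+4p(r_k)|P_k\nabla u|^2\Big).
$$

Suppose $\lambda_N$ is bounded. Then there are $u_N\in C_c^\infty$ with $\int_{T_R}|u_N|^2=1$ and $\sum_{|k|\le N}E_k(u_N)\le C'$. By (3) and the term $k=0$, the sequence is bounded in $H^1$ of every ball. By Rellich's theorem, a subsequence converges weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$ to some $u$ with $\int_{T_R}|u|^2=1$. Apply weak lower semicontinuity to finitely many $k$ on a fixed ball, and then use monotone convergence. This yields

$$
\sum_{k\in\mathbb Z}E_k(u)\le C'. \tag{9}
$$

In particular, $\sum_kp(r_k)|P_k\nabla u(x)|^2<\infty$ for almost every $x$. As $|k|\to\infty$, we have $|k|\,p(r_k)\to m>0$ and $|P_k\nabla u(x)|\to|\nabla_yu(x)|$. Since the harmonic series diverges, $\nabla_yu=0$ almost everywhere. Thus $u=u(x_1)$.

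It follows that $|P_0\nabla u|^2=|u'(x_1)|^2\rho^2/r^2$. For each $x_1$ we have $\int_{\mathbb R^{n-1}}p(r)\rho^2r^{-2}\,dy=\infty$, because the integrand is asymptotic to $m/\rho$. So $E_0(u)<\infty$ forces $u$ to be constant.

Every term in (9) now equals $\kappa|u|^2\|\nabla g\|^2$, so $u=0$. This contradicts $\int_{T_R}|u|^2=1$. Hence $\lambda_N\to\infty$.

For the last assertion of the theorem, take $L$ and $R$ so large that $\operatorname{supp}V\subset T_R$. ∎
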